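\documentclass[a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[boxed]{algorithm2e}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\FWER}{\operatorname{FWER}}
\newcommand{\Reg}{\operatorname{Reg}}

\begin{document}
\title{Testing Average Effects in Discovered Subgroups with Instrumental Variables:\\ An Exact Threshold for Sign Masking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Subgroups of a matched study can be discovered and tested on the same data if the discovery step sees only absolute pair differences. Johnson, Cao and Kang showed that, with an instrument, this controls the familywise error rate for sharp nulls. They conjectured that it also does so for weak nulls about average effects among compliers. We show that the error rate of their algorithm for weak nulls can be arbitrarily close to one. We then determine exactly when masked data can be reused. Given any tree of probability at least $p$, their test is asymptotically valid for all weak nulls and all learning methods if and only if $\epsilon^2\kappa(p)\le1$. Here $\epsilon$ measures what the mask reveals, and $\kappa(p)\sim2\log(1/p)$ is explicit. Adding Gaussian noise to truncated absolute differences meets this condition, with no sample splitting and no change to the test statistic or critical value. We also give confidence intervals, and show that no procedure improves on the resulting trade-off between discovery and interval length by more than a constant factor in the worst case.

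\noindent{\bf Keywords:} Closed Testing, Complier Average Causal Effect, Instrumental Variables, Matching, Selective Inference, Weak Null Hypothesis
\end{abstract}

\section{Introduction}
\subsection{Motivation: Average Effects of Medicaid in Subgroups Chosen from the Data}

Oregon's 2008 Medicaid lottery provides a randomized instrument for health insurance. To learn whom the insurance helped, \citet{jck} paired lottery winners with lottery losers and fitted a regression tree (CART) to the absolute differences in outcomes within pairs. They then applied closed testing to the signed differences in the resulting subgroups. Their target was the average effect among the compliers of a subgroup, which they call the heterogeneous complier average causal effect (H-CACE).

Their main result, Proposition 1 of that paper, controls the familywise error rate for \emph{sharp} nulls, which prescribe the effect on every complier. A statement about an H-CACE is a \emph{weak} null, which prescribes only an average. If Medicaid helps some compliers in a subgroup and harms others, the weak null can hold while the sharp null fails. The absolute differences then carry information about the lottery results, and the argument for reusing the data breaks down. Because the test is valid for weak nulls in a subgroup fixed in advance, \citet[Section 2.4]{jck} conjectured that their guarantee extends to weak nulls. This paper settles when it does.

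\subsection{Prior Work and Our Contributions}

Discovery from absolute pair differences is due to \citet{hsu13} and \citet{hsu15}. Recently, \citet{gui} used masked signs to control the false discovery rate over subgroups, allowing for hidden bias and several controls. These guarantees concern sharp nulls. For a fixed set of pairs, weak nulls with an instrument are treated by \citet{baiocchi} and \citet{fogarty}; see \citet{sudijono} for finite-sample results with binary outcomes in randomized experiments. With independent sampling from a superpopulation, average effects in learned subgroups can be tested by sample splitting \citep{athey}, or by shrinking a subgroup using only the data outside it \citep{cheng}.

Adding noise to a selection step is also an established idea \citep{tian,russo,zrnic}. In that literature, noise limits the selection bias, and the inference is adjusted for the bias that remains. Our main observation is that with a masked response no adjustment is needed. The effect heterogeneity that lets the mask leak also makes the usual standard error too large. Above an explicit noise level, the second effect outweighs the first in every finite population.

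Proposition~\ref{main} makes this precise. It extends the guarantee of \citet{jck} to weak nulls under a condition on the mask that is both necessary and sufficient. To our knowledge, it is the first guarantee for weak nulls in subgroups discovered from masked pair differences. Proposition~\ref{ext} shows that a weak enough instrument makes noise unnecessary, and gives confidence intervals. Proposition~\ref{cart} disproves the conjecture for CART itself. Proposition~\ref{trade} shows that the cost of the noise has the optimal order among all procedures that report valid intervals.

The exact threshold rests on a tail inequality for a selected normal variable, Lemma~\ref{gauss}. It extends a coverage inequality of \citet{kaplan} from a fixed bias to a bias created by selection. Our lower bound adapts the fingerprinting argument with Beta priors of \citet{steinke}.

\section{Method}
\subsection{Notation}

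There are $I$ matched pairs. The two units $j=1,2$ of pair $i$ share covariates $\mathbf X_i$, and exactly one has instrument value $Z_{ij}=1$. Under instrument value $z$, unit $ij$ has treatment $d_{zij}\in\{0,1\}$ and response $r_{zij}$. The observed values are $D_{ij}$ and $R_{ij}$. As in \citet{jck}, we assume no interference, monotonicity ($d_{0ij}\le d_{1ij}$), and the exclusion restriction ($r_{1ij}=r_{0ij}$ when $d_{1ij}=d_{0ij}$). The signs $V_i=Z_{i1}-Z_{i2}$ are independent and uniform on $\{-1,1\}$. The potential outcomes, potential treatments and covariates form the \emph{population} $\mathcal F$. Probabilities are conditional on $\mathcal F$ and on the pairing.

A complier has $d_{1ij}>d_{0ij}$. For a set $s$ of pairs, let $N^{\rm CO}_s$ be its number of compliers. Its H-CACE $\lambda_s$ is the mean of $r_{1ij}-r_{0ij}$ over these compliers. Fix a null value $\lambda_0$ and define
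\[
Y_i(\lambda)=V_i\{(R_{i1}-\lambda D_{i1})-(R_{i2}-\lambda D_{i2})\},\qquad Y_i=Y_i(\lambda_0).
\]
Pair $i$ has \emph{type} $(a_i,b_i)$ if $Y_i=a_i$ when $V_i=1$ and $Y_i=b_i$ when $V_i=-1$. A pair of two compliers can have any type. With $\tau_i=(a_i+b_i)/2$ and $\eta_i=(a_i-b_i)/2$,
\begin{equation}\label{decomp}
Y_i=\tau_i+\eta_iV_i,\qquad \sum_{i\in s}\tau_i=\tfrac12N^{\rm CO}_s(\lambda_s-\lambda_0).
\end{equation}
In particular, $\tau_i=0$ for a pair without compliers. Put
\[
u_s=\sum_{i\in s}\tau_i^2,\qquad v_s=\sum_{i\in s}\eta_i^2,\qquad
\Delta_s=\frac{\max_{i\in s}\max(|a_i|,|b_i|)}{\sqrt{u_s+v_s}} .
\]
If the differences are bounded and their mean square is bounded away from zero, then $\Delta_s$ has order $|s|^{-1/2}$. We write $\phi$ and $\bPhi$ for the standard normal density and upper tail, and $z=z_{1-\alpha/2}$. The letter $C$ denotes constants that depend only on $\alpha$ and may change from line to line.

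\subsection{Review: Absolute Differences and Closed Testing}

A \emph{tree} $\cG$ is a collection of sets of pairs, called nodes, that includes the set of all pairs. Any two nodes are nested or disjoint. The minimal nodes, or leaves, partition the pairs, and each has at least two pairs. For a union of leaves $s$, the paired $t$ statistic is $T_s/S_s$, where
\[
T_s=\sum_{i\in s}Y_i,\qquad S_s^2=\frac{|s|}{|s|-1}\sum_{i\in s}\Bigl(Y_i-\frac{T_s}{|s|}\Bigr)^2 .
\]
Closed testing \citep{marcus} rejects the hypothesis for a set of leaves if $|T_s|>zS_s$ for every union of leaves $s$ that contains them.

\citet{jck} choose the tree from $(|Y_i|,\mathbf X_i)_{i\le I}$. Their sharp null says that every complier in the leaves under test has effect $\lambda_0$. Then $\tau_i=0$ there, so $|Y_i|$ does not depend on $V_i$, and these signs remain independent and uniform given the tree. Their error rate is therefore at most $\alpha$, up to the error of the normal approximation.

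\subsection{Weak Nulls and the Leakage of a Mask}

Call a node $s$ \emph{null} if $\sum_{i\in s}\tau_i=0$. By \eqref{decomp}, this means that $\lambda_s=\lambda_0$ or that $s$ has no compliers. Our family of weak nulls has two kinds of members. For each node, it contains the hypothesis that the node is null; effects may cancel between the node's children. For each set of leaves, it contains the hypothesis that all of them are null. Let $\FWER(\cG)$ be the probability that closed testing rejects a true member of this family, given that the chosen tree $\hG$ equals $\cG$. Let $s^*$ be the union of the null nodes of $\cG$.

Let $\cY\ne\{0\}$ be a set of reals, symmetric about zero, that is known to contain all $a_i$ and $b_i$. A \emph{mask} is a possibly random map from $y\in\cY$ to a message $W$ that has the same distribution at $y$ and at $-y$. It is applied independently to each $Y_i$. A \emph{learner} is any rule that computes $\hG$ from the messages, the covariates and an independent random seed $U$. The \emph{leakage} $\epsilon\in[0,\infty]$ of a mask is given by
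\begin{equation}\label{leak}
\epsilon^2=\sup_{a,b\in\cY,\ a+b\ne0}\frac{\Var\{E(Y\mid W)\}}{(EY)^2},\qquad Y\text{ uniform on }\{a,b\}.
\end{equation}
It compares what the message reveals about a pair with the pair's departure from the sharp null. It depends on the mask alone and need not be estimated.

\subsection{Discovering and Testing H-CACEs under Weak Nulls}

For $0<p<1$, define
\begin{equation}\label{kappa}
g=z_{1-p/2},\qquad \kappa(p)=\frac{g\,\phi(g)}{\bPhi(g)},\qquad \omega_s=\Delta_s\log\frac{3}{p\Delta_s}.
\end{equation}
For a standard normal $G$, we have $1+\kappa(p)=E(G^2\mid |G|>g)$. Also $g^2\le\kappa(p)\le g^2+1\le2\log(1/p)+1$. The quantity $\omega_s$ will bound the error of the normal approximation. We set $\omega_s=0$ if $u_s+v_s=0$. When $\Delta_s$ has order $|s|^{-1/2}$ and $|s|\to\infty$, it vanishes provided $\log(1/p)=o(|s|^{1/2})$.

Algorithm~\ref{alg} differs from that of \citet{jck} only in the response given to the learner.

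\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Given}\SetKwInOut{Output}{Output}
\Input{Matched pairs, $\lambda_0$, $\alpha$, a truncation point $B>0$ and a probability $p$}
\nl Set $\sigma=B\sqrt{\kappa(p)}$ and draw independent standard normal $\xi_1,\dots,\xi_I$.\;
\nl Form the messages $W_i=\min(|Y_i|,B)+\sigma\xi_i$.\;
\nl Compute a tree $\hG$ from $(W_i,\mathbf X_i)_{i\le I}$, by CART or any other learner.\;
\nl Apply closed testing on $\hG$ to the original $Y_i$, with critical value $z_{1-\alpha/2}$.\;
\Output{The tree and the rejected weak nulls}
\caption{Discovery and testing of average effects among compliers}\label{alg}
\end{algorithm}

\begin{proposition}[Exact Condition for Familywise Error Control under Weak Nulls]\label{main}
Let $0<\alpha<2\bPhi(\sqrt3)\approx0.083$ and $0<p<1$. Consider a mask with leakage $\epsilon$.
\begin{itemize}
\item[(a)] Suppose $\epsilon^2\kappa(p)\le1$. For every population, every learner and every tree with $P(\hG=\cG)\ge p$,
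\[
\FWER(\cG)\le\alpha+C\omega_{s^*}.
\]
\item[(b)] Suppose $\epsilon^2\kappa(p)>1$. There is a sequence of populations, learners and two-leaf trees with $P(\hG=\cG)=p$ and $\omega_{s^*}\to0$, along which $\FWER(\cG)$ converges to a number larger than $\alpha$.
\item[(c)] The mask $W=\min(|Y|,B)+\sigma\xi$ has $\epsilon\le B/\sigma$, with equality if $\cY\supseteq[-B,B]$. Hence Algorithm~\ref{alg} satisfies (a), and for such $\cY$ no smaller $\sigma$ does.
\end{itemize}
\end{proposition}

The proof is in Appendices A and B. Its idea is as follows. In a null subgroup, $T_s$ has variance $v_s$, whereas $S_s^2$ estimates $v_s+u_s$. The part of $T_s$ that can be predicted from the messages has variance at most $\epsilon^2u_s$. In the normal approximation, selecting an event of probability $p$ raises the second moment of $T_s$ to at most $v_s+\kappa(p)\epsilon^2u_s$. So when $\epsilon^2\kappa(p)\le1$, the usual standard error is still large enough after selection. Lemma~\ref{gauss} converts this statement about second moments into one about two-sided tails.

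We add three remarks. First, the guarantee for sharp nulls is retained for every mask and every tree, since $W_i$ is independent of $V_i$ when $\tau_i=0$. Part (a) does not require $|Y_i|\le B$. The upper limit on $\alpha$ cannot be raised; see Appendix B.

Second, $p$ can be chosen without knowing the population. If the learner has at most $N$ possible outputs, take $p=\delta/N$. The trees of probability below $p$ have total probability at most $\delta$, so the unconditional error rate is at most $\alpha+\delta+C\max_{\cG}\omega_{s^*}$. If, with probability $\delta$, the learner instead returns one of the $N$ trees uniformly at random, then (a) applies to every tree. For CART of depth $d$ with at most $J$ candidate splits per node, $N\le(J+1)^{2^d-1}$. The required noise is about $2.7B$ at $p=10^{-2}$ and $5.0B$ at $p=10^{-6}$.

Third, the proposition also covers the original mask $W=|Y|$. This mask reveals $Y$ whenever $|a|\ne|b|$, so $\epsilon=\sup|a-b|/|a+b|$. If $\cY$ is an interval, then $\epsilon=\infty$ and the condition fails for every $p<1$. With binary outcomes and $\lambda_0=0$, we have $\cY=\{-1,0,1\}$ and $\epsilon=1$. The condition then holds exactly when $p\ge\kappa^{-1}(1)\approx0.452$.

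The same argument gives two further guarantees.

\begin{proposition}[Weak Instruments, Signed Responses and Confidence Sets]\label{ext}
Let $\alpha$ and $p$ be as above, and consider any learner and any tree with $P(\hG=\cG)\ge p$.
\begin{itemize}
\item[(a)] For every mask, including $W=|Y|$,
\[
\FWER(\cG)\le\alpha+C\{\kappa(p)\Delta_{s^*}^2N^{\rm CO}_{s^*}+\omega_{s^*}\}.
\]
\item[(b)] Let $W_i=f_i+\sigma\xi_i$, where $f_i$ is any function of the observed data of pair $i$ with values in a fixed interval of length $B$. Put
\[
c=z\sqrt{1+\kappa(p)B^2/(4\sigma^2)} .
\]
Closed testing with critical value $c$ has $\FWER(\cG)\le\alpha+C\omega_{s^*}$. For each node $s$ containing a complier, the set $\{\lambda:|T_s(\lambda)|\le cS_s(\lambda)\}$ covers $\lambda_s$ with probability at least $1-\alpha-C\omega_s$ given $\hG=\cG$. Here $T_s(\lambda)$ and $S_s(\lambda)$ are computed from $Y_i(\lambda)$, and $\omega_s$ from $Y_i(\lambda_s)$.
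\end{itemize}
\end{proposition}

When $\Delta_s$ has order $|s|^{-1/2}$, the product $\Delta_s^2N^{\rm CO}_s$ has the order of the compliance rate $\pi_s$. By (a), the original algorithm is then asymptotically valid for weak nulls if $\pi_{s^*}\kappa(p)\to0$ and $\omega_{s^*}\to0$. In (b), the noise level of Algorithm~\ref{alg} gives $c=z\sqrt5/2\approx1.12z$. Part (b) also lets the learner see signed responses. It can then separate effects of equal size and opposite sign, which absolute differences may miss.

\section{Limits of Discovery without Sample Splitting}
\subsection{CART without Noise}

Proposition~\ref{main}(b) uses a learner designed to exploit the leak. Without noise, ordinary CART exploits it too.

\begin{proposition}[Failure of the Original Algorithm under Weak Nulls]\label{cart}
Fix $\alpha,\delta\in(0,1)$ and a maximum depth $d\ge1$, and let $\lambda_0=0$. There is a sequence of populations with $I\to\infty$, binary outcomes, one-sided noncompliance and a fixed number of binary covariates, with the following property. CART on $|Y_i|$, followed by closed testing, rejects a true weak null with probability at least $1-\delta$ for all large $I$. The same holds after any pruning that keeps the first split.
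\end{proposition}

The proof is in Appendix C. Every leaf in the example holds a fraction of the pairs bounded away from zero, so small subgroups are not the cause. The first split explains a fraction of the sum of squares tending to $1/15$. It therefore survives pruning at the complexity parameters used by \citet{jck}.

\subsection{The Cost of Noise}

Noise leaves a clear split unchanged. A split reduces the sum of squares of a response vector $\mathbf W$ by $\langle\mathbf e,\mathbf W\rangle^2$, where $\mathbf e$ is a unit vector contrasting the two children. Suppose $|Y_i|\le B$, and that CART, stopped by depth and leaf size, examines $J$ splits in total on the noiseless responses. By a union bound, with probability at least $1-\delta$ the noise changes each of these contrasts by at most $\sigma\sqrt{2\log(2J/\delta)}$. If each winning absolute contrast leads by more than twice this amount, Algorithm~\ref{alg} returns the same tree and the same rejections as the original algorithm. A fixed difference in means between two groups of size proportional to $I$ gives a contrast of order $\sqrt I$.

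Noise does blur splits that are nearly tied. We now show that some blurring is needed by every method, masked or not. Take $I=2km$ pairs, divided into $2k$ cells of $m$ pairs, with the cells arranged in $k$ couples. A candidate subgroup takes one cell from each couple, so there are $N=2^k$ candidates. All units are compliers, outcomes are binary, and $\lambda_0=0$.

A \emph{procedure} uses all the observed data, and possibly randomization, to return a candidate $\hat s$ and an interval $\hat C$. It is \emph{honest} if $P(\lambda_{\hat s}\in\hat C)\ge1-\alpha$ in every such population. Its regret is
\[
\Reg=\frac1{km}\Bigl(\max_s\sum_{i\in s}|Y_i|-\sum_{i\in\hat s}|Y_i|\Bigr),
\]
where the maximum is over candidates. CART of depth one, with the candidates as binary covariates, has zero regret if it reports the child with the larger mean.

\begin{proposition}[Optimal Trade-off between Discovery and Precision]\label{trade}
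Let $m^{-1/2}\le r\le1$ and $0<\alpha<1/2$.
\begin{itemize}
\item[(a)] For every honest procedure there is a population, with no treatment effect on any unit, in which
\[
P\Bigl\{\Reg\le\frac r{20}\ \text{ and }\ \operatorname{length}(\hat C)<\frac{k}{60Ir}\Bigr\}\le2\alpha+\frac{CIr^2}{k^2}.
\]
\item[(b)] There is an honest procedure, which selects from $|Y_i|+\sigma\xi_i$ with $\sigma=r\sqrt m/2$, such that in every population
\[
E(\Reg)\le r,\qquad \operatorname{length}(\hat C)\le C\Bigl(\frac1{\sqrt I}+\frac k{Ir}\Bigr).
\]
\end{itemize}
\end{proposition}

The proof is in Appendix D. Let $k\to\infty$ with $k\le\sqrt I$. Intervals of the usual length $I^{-1/2}$ then force regret of order $(\log N)/\sqrt I$. Noise of order $\sqrt{\log N}$, as in Algorithm~\ref{alg}, attains this regret. At the other end, $r=m^{-1/2}$ shows that keeping CART's exact choice forces intervals of length of order $\sqrt{(\log N)/I}$. This is the order of a Bonferroni correction over all candidates, and it is incurred even in a population where the sharp null holds.

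\section{Discussion}

Hiding the signs of pair differences protects tests of sharp nulls. For weak nulls, the magnitudes must be partly hidden too, and Proposition~\ref{main} says exactly how much. An investigator who wants only to show that some complier in a subgroup is affected can use the original algorithm. Conclusions about the average effect are justified by Algorithm~\ref{alg}, or by the original algorithm when the instrument is weak enough for Proposition~\ref{ext}(a).

The results have limits. The required noise is substantial, and in moderate samples it will hide some real effect modifiers. The constant in the normal approximation error is not explicit. Proposition~\ref{main} concerns two-sided tests with a randomized instrument, and does not cover one-sided tests or sensitivity analysis. Its threshold is exact over the class of all learners, and a particular learner may need less noise. Finally, the lower bound over all procedures concerns intervals and is sharp only up to constants.

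\section*{Appendix A}
\subsection*{A Tail Inequality for a Selected Normal Variable}

\begin{lemma}\label{gauss}
Let $G,G'$ be independent standard normal variables, let $g>0$, and put $\kappa=g\phi(g)/\bPhi(g)$. For all $\ell,w\ge0$ and $z\ge\sqrt3$,
\[
P\Bigl\{|\sqrt\ell\,G+\sqrt w\,G'|>z\sqrt{w+(1+\kappa)\ell}\ \Bigm|\ |G|>g\Bigr\}\le2\bPhi(z).
\]
\end{lemma}

\begin{proof}
The case $\ell=w=0$ is trivial. Otherwise rescale so that $\ell=\rho^2$ and $w=1-\rho^2$ with $0\le\rho\le1$. Put $p=2\bPhi(g)$, $t=z\sqrt{1+\kappa\rho^2}$ and
\[
\Pi(\rho)=P\bigl(|\rho G+\sqrt{1-\rho^2}\,G'|>t,\ |G|>g\bigr).
\]
We must show $\Pi(\rho)\le\Pi(0)=2\bPhi(z)p$. The hazard $h=\phi/\bPhi$ satisfies $h(x)>x$ and $h'=h(h-x)>0$.

\emph{Step 1: $\rho^2\ge2/3$.} Here $t^2-z^2\ge2\kappa$. Also $\log(1/p)=\int_0^gh\le\kappa$. Hence
\[
\Pi(\rho)\le2\bPhi(t)\le2\bPhi(z)e^{-(t^2-z^2)/2}\le2\bPhi(z)p .
\]
It remains to prove that $\Pi'(\rho)\le0$ for $0<\rho^2\le2/3$.

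\emph{Step 2: truncated moments.} For $x>0$, let $Q_x$ have the law of $G^2-x^2$ given $G>x$, and let $m(x)=EQ_x$. The density of $Q_x$ at $s>0$ is proportional to $e^{-s/2}(x^2+s)^{-1/2}$. As $x$ grows, this family increases in likelihood ratio from $\chi_1^2$ to $\chi_2^2$. So $m$ is increasing and $1\le m\le2$. Integration by parts gives $m(x)=1+xh(x)-x^2$, and
\begin{equation}\label{mom}
EQ_x^2=3m(x)+x^2\{2-m(x)\}\ge3m(x),\qquad \frac{d}{dx}\log\{xh(x)\}=\frac{m(x)}x .
\end{equation}

\emph{Step 3: the derivative.} Put
\[
q=\frac{\rho^2}{1-\rho^2}\in(0,2],\quad L=1+q(1+\kappa),\quad \tilde g=g\sqrt{1+q},\quad y=t\sqrt q,\quad\theta=\tilde gy,\quad\mu=m(\tilde g).
\]
Then $y^2=z^2qL/(1+q)$, $\theta^2=z^2g^2qL$ and $dt/d\rho=\sqrt{1+q}\,y\kappa/L$. The derivative of a bivariate normal quadrant probability with respect to the correlation is the density at the corner. Therefore
\[
\Pi'(\rho)=2\phi(t)\sqrt{1+q}\,\Bigl[\phi(\tilde g-y)-\phi(\tilde g+y)-\frac{y\kappa}L\bigl\{\bPhi(\tilde g-y)+\bPhi(\tilde g+y)\bigr\}\Bigr].
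\]
The difference of densities equals $2e^{-y^2/2}\phi(\tilde g)\sinh\theta$. The sum of tails equals $2e^{-y^2/2}\bPhi(\tilde g)E\cosh(\theta^2+y^2Q_{\tilde g})^{1/2}$. Thus $\Pi'(\rho)\le0$ if and only if
\[
\frac{\tilde gh(\tilde g)}{gh(g)}\le\Lambda,\qquad\text{where }\ \Lambda=\frac{\theta}{L\sinh\theta}\,E\cosh\sqrt{\theta^2+y^2Q_{\tilde g}} .
\]
By \eqref{mom} and the monotonicity of $m$, the left side is at most $(\tilde g/g)^\mu=(1+q)^{\mu/2}$. So it suffices to show $\Lambda\ge(1+q)^{\mu/2}$.

\emph{Step 4: a lower bound for $\Lambda$.} Let $\Theta=\theta\coth\theta$. The power series of $\cosh\sqrt s$ has nonnegative coefficients. To the right of $s=\theta^2$, the function is therefore at least its second-order Taylor polynomial at that point. With \eqref{mom} and $z^2\ge3$, this gives
\begin{equation}\label{Lam}
\Lambda\ge\frac1L\Bigl\{\Theta+\frac{y^2\mu}2+\frac{\Theta-1}{8\theta^2}\,3\mu y^4\Bigr\}
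\ge\frac\Theta L+\frac{3q\mu}{2(1+q)}+\frac{\Theta-1}{\theta^2}\cdot\frac{27q^2L\mu}{8(1+q)^2}.
\end{equation}
If $\Theta\ge L$, then $\Lambda\ge1+q\mu/2\ge(1+q)^{\mu/2}$, because $q\le2$ and $\mu\le2$.

Suppose $\Theta<L$. Comparing power series gives $\sinh^2\theta/\theta^2\le\sum_{j\ge0}(\theta^2/3)^j$, so $\theta^2/\sinh^2\theta\ge1-\theta^2/3$. Hence $\Theta^2=\theta^2+\theta^2/\sinh^2\theta\ge1+2\theta^2/3$. This has two consequences. First,
\[
\frac{\Theta-1}{\theta^2}\ge\frac2{3(\Theta+1)}\ge\frac1{3L}.
\]
Second, since $L=1+qg^2+qm(g)$, we have $\Theta^2\ge1+2g^2qL\ge(1+qg^2)^2$, and so
\[
\frac\Theta L\ge\frac{1+qg^2}{1+qg^2+qm(g)}\ge\frac1{1+q\mu}\ge\frac1{1+q}-\frac{q(\mu-1)}{(1+q)^2}.
\]
Substituting both bounds in \eqref{Lam} yields
\[
\Lambda\ge F(\mu):=\frac1{1+q}-\frac{q(\mu-1)}{(1+q)^2}+\frac{3q\mu}{2(1+q)}+\frac{9q^2\mu}{8(1+q)^2}.
\]
Now $F$ is affine and $(1+q)^{\mu/2}$ is convex in $\mu$, so it is enough to compare them at $\mu=1$ and $\mu=2$. For $q\le2$,
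\begin{align*}
(1+q)F(1)&=1+\tfrac32q+\frac{9q^2}{8(1+q)}\ge1+\tfrac32q+\tfrac38q^2\ge(1+q)^{3/2},\\
(1+q)^2F(2)&=1+3q+3q^2+\tfrac94q^2\ge(1+q)^3 .\qedhere
\end{align*}
\end{proof}

\section*{Appendix B}
\subsection*{Familywise Error Control}

We use the strong approximation theorem of \citet{sakhanenko}; see \citet[Theorem 1]{zaitsev}. For bounded summands it implies the following. Let $X$ be a sum of independent centered variables, each at most $\beta$ in absolute value, and let $\varsigma^2=\Var X$. Then $X$ can be coupled with a standard normal $G$ so that
\begin{equation}\label{sak}
E\exp(c_0|X-\varsigma G|/\beta)\le1+\varsigma/\beta ,
\end{equation}
where $c_0>0$ is an absolute constant. The quantile coupling minimizes the expectation of every convex function of $X-\varsigma G$. We may therefore take $G$ to be the quantile transform of $X$, with atoms split by an independent uniform variable.

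Write $\mathbf W=(W_1,\dots,W_I)$, $\kappa=\kappa(p)$ and
\[
\zeta_i=\eta_iE(V_i\mid W_i),\qquad \ell_s=\sum_{i\in s}E\zeta_i^2\le v_s .
\]

\begin{lemma}\label{select}
Let $z>\sqrt3$ and $c\ge z$, and suppose the pairs $(V_i,W_i)$ are independent. Let $s$ be a fixed set with $|s|\ge2$, $\sum_{i\in s}\tau_i=0$ and $u_s+v_s>0$. If the event $A$ is determined by $(\mathbf W,U)$ and $P(A)\ge p$, then
\[
P(|T_s|>cS_s\mid A)\le\alpha+C(\gamma+\omega_s),\qquad
\gamma=\Bigl\{\frac{z^2(v_s+\kappa\ell_s)}{c^2(u_s+v_s)}-1\Bigr\}_+ .
\]
\end{lemma}

\begin{proof}
Drop the subscript $s$, let $n=|s|$, and rescale so that $u+v=1$. Then $|a_i|,|b_i|,|\eta_i|\le\Delta$ and $1/n\le\Delta^2\le2$. Put $y=\log\{3/(p\Delta)\}$, so that $\omega=\Delta y$. We may assume that $\gamma$ and $\omega$ are below a small constant depending on $\alpha$, since otherwise the bound is trivial. Then $\Delta$ is small and $y\ge1$. We may also assume $c\le z\sqrt{1+\kappa}$, because $\gamma=0$ at that value and a larger $c$ rejects less often. Thus $c^2\le Cy$.

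Call an event \emph{negligible} if it has probability at most $Ce^{-y}$. Its probability given $A$ is then at most $C\Delta$.

\emph{Step 1: the standard error.} The event $|T|>cS$ is the same as $T^2>c^2n(n-1+c^2)^{-1}\sum Y_i^2$. Here $n/(n-1+c^2)\ge(1+c^2\Delta^2)^{-1}\ge1-C\omega$. Also
\[
\sum Y_i^2=1+\sum2\tau_i\eta_iV_i,\qquad \sum(2\tau_i\eta_i)^2\le\sum(\tau_i^2+\eta_i^2)^2\le\Delta^2 .
\]
By Hoeffding's inequality, the event $\sum Y_i^2<1-\Delta\sqrt{2y}$ is negligible. Outside it, rejection implies $|T|>c(1-C\omega)$.

\emph{Step 2: normal approximation.} Since $\sum\tau_i=0$, we have $T=\sum\zeta_i+\sum(\eta_iV_i-\zeta_i)$. The first sum has independent centered terms bounded by $\Delta$, and variance $\ell$. Let $G$ be its quantile transform. Given $(\mathbf W,U,G)$, the second sum has independent centered terms bounded by $2\Delta$, and variance $\hat w=\sum(\eta_i^2-\zeta_i^2)\le1$. Let $G'$ be its conditional quantile transform. Then $G'$ is standard normal and independent of $(\mathbf W,U,G)$. Apply \eqref{sak} and Markov's inequality to both sums, noting that $1+1/\Delta\le e^y$. Outside a negligible event,
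\[
|T-\sqrt\ell\,G-\sqrt{\hat w}\,G'|\le C\Delta y .
\]
The variable $\hat w$ is a sum of independent terms in $[0,\Delta^2]$. It has mean $w=v-\ell$ and variance at most $\Delta^2w$. By Bernstein's inequality, $|\hat w-w|\le\Delta\sqrt{2wy}+\Delta^2y$ outside a negligible event. Treating the cases $w\ge\Delta^2y$ and $w<\Delta^2y$ separately, this gives $|\sqrt{\hat w}-\sqrt w|\le3\Delta\sqrt y$. The event $|G'|>\sqrt{2y}$ is negligible too. Together with Step 1 and $c\ge1$, we obtain
\[
P(|T|>cS\mid A)\le E\{\psi(G)\mid A\}+C\Delta,\qquad
\psi(x)=P\{|\sqrt\ell\,x+\sqrt w\,G'|>c(1-C\omega)\}.
\]

\emph{Step 3: the worst selection event.} The function $\psi$ is even and nondecreasing in $|x|$. Since $P(A)\ge p=P(|G|>g)$,
\[
E\{\psi(G)\mid A\}\le\psi(g)+p^{-1}E\{\psi(G)-\psi(g)\}_+=E\{\psi(G)\mid|G|>g\}.
\]
Now $w+(1+\kappa)\ell=v+\kappa\ell\le(1+\gamma)c^2/z^2$. Put $z'=z(1-C\omega)/\sqrt{1+\gamma}$, which exceeds $\sqrt3$ because $\gamma$ and $\omega$ are small. By Lemma~\ref{gauss}, the last display is at most $2\bPhi(z')\le\alpha+C(\gamma+\omega)$.
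\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
(a) The maximal null nodes of $\cG$ are disjoint and have union $s^*$, so $\sum_{i\in s^*}\tau_i=0$. The leaves involved in any true weak null lie in $s^*$, which is a union of leaves. A false rejection therefore requires $|T_{s^*}|>zS_{s^*}$, and cannot occur if $u_{s^*}+v_{s^*}=0$.

If $\tau_i=0$, then $W_i$ is independent of $V_i$ and $\zeta_i=0$. Otherwise $E\zeta_i^2\le\epsilon^2\tau_i^2$ by \eqref{leak}. Hence $\kappa\ell_{s^*}\le u_{s^*}$. Apply Lemma~\ref{select} with $s=s^*$, $c=z$ and $A=\{\hG=\cG\}$, for which $\gamma=0$.

(b) Choose a type $(a,b)$ with $\tau\ne0$ and $\kappa\ell_0>\tau^2$, where $\ell_0=E\zeta^2$ for that type. The type $(-a,-b)$ has the same $\ell_0$. Fix a nonzero $y_0\in\cY$ and an integer $K\ge1$. Let $s$ consist of $m$ pairs of type $(a,b)$, $m$ of type $(-a,-b)$ and $2Km$ of type $(y_0,-y_0)$. Outside $s$, put $m$ pairs of type $(y_0,y_0)$. A covariate records these four classes.

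The learner computes $|\sum_{i\in s}\zeta_i|$ from the messages. If this falls in the upper tail of probability $p$ of its distribution, it returns the tree $\cG$ with leaves $s$ and $s^c$. It randomizes at the boundary so that the probability is exactly $p$. Otherwise it returns the tree with one leaf.

Let $m\to\infty$. Then $s^*=s$ and $\omega_s\to0$. The test on all pairs rejects with probability tending to one. Put $t=(\tau^2+\eta^2+Ky_0^2)^{-1}$, so that $u_s+v_s=2m/t$. The variables $\zeta_i$ and $\eta_iV_i-\zeta_i$ are bounded and uncorrelated, and $S_s^2/(u_s+v_s)\to1$ in probability. By the bivariate central limit theorem,
\[
\FWER(\cG)\to f(t)=E\bigl[\Psi\{\sqrt{t\ell_0}\,G,\ 1-t(\tau^2+\ell_0)\}\bigm||G|>g\bigr],
\]
where $\Psi(x,w)=P(|x+\sqrt w\,G'|>z)$. This function is even in $x$ and has bounded derivatives of every order for $w\ge1/2$. It satisfies $\partial_w\Psi=\frac12\partial_x^2\Psi$, and $\partial_x^2\Psi(0,1)=2z\phi(z)$. Taylor's theorem gives
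\[
f(t)=\alpha+z\phi(z)(\kappa\ell_0-\tau^2)\,t+O(t^2).
\]
This exceeds $\alpha$ when $K$ is large.

(c) Consider any message $W=f+\sigma\xi$ in which $f$ takes the value $f^\pm$ when $V=\pm1$. Put $\beta=(f^+-f^-)/(2\sigma)$. Bayes' rule gives $E(V\mid W)=\tanh(\beta^2V+\beta\xi)$. Since $\tanh$ is odd and $1$-Lipschitz,
\begin{equation}\label{channel}
E\zeta^2=\eta^2E\{V\,E(V\mid W)\}=\eta^2E\tanh(\beta^2+\beta\xi)\le\eta^2\beta^2 .
\end{equation}
By dominated convergence, $E\tanh^2(\beta^2V+\beta\xi)/\beta^2\to1$ as $\beta\to0$.

For $f=\min(|Y|,B)$ we claim that $|\eta|\,|f^+-f^-|\le2B|\tau|$. If $ab\ge0$, then $|\eta|\le|\tau|$ and the claim is clear. Otherwise, let $x\ge y$ be the numbers $|a|$ and $|b|$, so that $2|\eta|=x+y$ and $2|\tau|=x-y$. If $y\ge B$, then $f^+=f^-$. If $y<B$, then $|f^+-f^-|=\min(x-y,B-y)$, and
\[
(x+y)|f^+-f^-|\le(x-y)(B-y)+2y(x-y)\le2B(x-y).
\]
This proves the claim, and \eqref{channel} gives $\epsilon\le B/\sigma$. The types $(B,-B+2\tau)$ with $\tau\downarrow0$ give equality.
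\end{proof}

\paragraph{The range of $\alpha$.} Take $W=|Y|$ on $\cY=\{-1,0,1\}$, and choose $p$ with $\kappa=1$, so that $\epsilon^2\kappa=1$. Use the construction in (b) with $(a,b)=(1,0)$, for which $\ell_0=\tau^2=1/4$. The linear term of $f$ vanishes, and the next term of the expansion gives
\[
f(t)=\alpha+\tfrac1{12}(z^3-3z)\phi(z)\,\ell_0^2\,\kappa\{g^2-3(1+\kappa)\}\,t^2+O(t^3).
\]
Here $\kappa\{g^2-3(1+\kappa)\}<0$ is the fourth cumulant of $G$ given $|G|>g$. So Proposition~\ref{main}(a) is false whenever $2\bPhi(\sqrt3)<\alpha<1$.

\begin{proof}[Proof of Proposition~\ref{ext}]
As above, a false rejection requires a rejection at $s^*$.

(a) Only pairs containing a complier can have $\zeta_i\ne0$. Hence $\ell_s\le N^{\rm CO}_s\Delta_s^2(u_s+v_s)$. Apply Lemma~\ref{select} with $c=z$ and $\gamma\le\kappa\Delta_{s^*}^2N^{\rm CO}_{s^*}$.

(b) By \eqref{channel}, $\ell_s\le v_sB^2/(4\sigma^2)$, whichever value of $\lambda$ is used to define $Y_i$. So $\gamma=0$ for the stated $c$. For the error rate, apply Lemma~\ref{select} to $s^*$ and $Y_i(\lambda_0)$. For coverage, apply it to $s$ and $Y_i(\lambda_s)$, whose means sum to zero by \eqref{decomp}.
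\end{proof}

\section*{Appendix C}
\subsection*{The Counterexample for CART}

\begin{proof}[Proof of Proposition~\ref{cart}]
Take $J>d$ binary covariates. At each $x\in\{0,1\}^J$, place $2m$ pairs of type $(1,0)$ and $m$ pairs of type $(-1,-1)$. At $x=0$, place an extra $3m2^J$ pairs of type $(1,1)$. A pair of the first type has one complier whose outcome is raised from $0$ to $1$ by treatment, and one never-taker with outcome $0$. The other two types have two compliers, with effects $-1$ and $1$ respectively. Every node that excludes $x=0$ is null. We let $m\to\infty$ and then $J\to\infty$.

For all three types, $Y_i-EY_i=|Y_i|-E|Y_i|$. Let $\Sigma(x)$ be the sum of this quantity over the pairs at $x$. These sums are independent with variance $m/2$. With $\nu^2=2^{J-1}m$, define
\[
G_A=\nu^{-1}\sum_x(-1)^{\sum_{j\in A}x_j}\,\Sigma(x),\qquad A\subseteq\{1,\dots,J\}.
\]
As $m\to\infty$, the $G_A$ converge jointly to independent standard normal variables. The sum of $\Sigma(x)$ over the node $s(K)=\{x:x_j=0\text{ for all }j\in K\}$ equals $\nu2^{-|K|}\sum_{A\subseteq K}G_A$.

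Consider how CART splits $s(K)$. The sizes and expected means of the two children do not depend on the covariate $j\notin K$ that is used. With probability tending to one, the child containing $x=0$ has the larger mean of $|Y_i|$ for every $j$. Indeed, the extra pairs have mean $1$ and the others have expected mean $2/3$. CART then maximizes the sum of $|Y_i|$ over $s(K\cup\{j\})$. That is, it chooses $j$ to maximize $\sum_{A\subseteq K}G_{A\cup\{j\}}$.

At the root, this maximum is $\max_jG_{\{j\}}$. At a later node, it is at least the average over $j\notin K$. In the limit, that average is centered normal with variance $2^{|K|}/(J-|K|)$. There are at most $J^d$ sets with $|K|<d$. So the limiting probability that any of these averages is below $-1$ is at most $J^d\exp\{-(J-d)/2^{d+1}\}$, which vanishes as $J\to\infty$. Outside that event, the leaf $s(K)$ containing $x=0$, for which $1\le|K|\le d$, satisfies
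\[
\sum_{A\subseteq K}G_A\ge G_\emptyset+\max_jG_{\{j\}}-d .
\]
The right side tends to infinity in probability as $J\to\infty$.

All other leaves are null, and their union $s^*$ has
\[
T_{s^*}=\nu\Bigl(G_\emptyset-2^{-|K|}\sum_{A\subseteq K}G_A\Bigr),\qquad S_{s^*}^2\le2|s^*|\le12\nu^2 .
\]
Hence $|T_{s^*}|>zS_{s^*}$ with probability tending to one in the iterated limit. The only larger union of leaves is the whole sample. There $T$ has order $m$ and $S=O(\sqrt m)$, so that test rejects as well. Closed testing thus rejects the true hypothesis that every leaf in $s^*$ is null.

Finally, $|Y_i|$ is binary with overall mean tending to $5/6$, and so its sample variance tends to $5/36$. The first split has children of relative sizes $1/4$ and $3/4$, with means tending to $2/3$ and $8/9$. The explained fraction tends to $(1/108)/(5/36)=1/15$.
\end{proof}

\section*{Appendix D}
\subsection*{The Trade-off between Discovery and Precision}

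\begin{proof}[Proof of Proposition~\ref{trade}]
Let $n=km=I/2$. By \eqref{decomp}, $\lambda_s=n^{-1}\sum_{i\in s}\tau_i$ for each candidate $s$.

(a) We construct three random populations that produce the same observed data.

\emph{Step 1: the populations.} Let $\nu=r^{-2}\in[1,m]$. For each cell $c$, draw $q_c$ independently from the Beta$(\nu,\nu)$ distribution. Given the $q_c$, let the $Y_i$ be independent. In a cell with $q_c=q$, they take the values $-1,0,1$ with probabilities $q/2,\,1-q,\,q/2$. Draw the signs $V_i$ independently of all this. The observed outcomes of the encouraged unit and the other unit are $(0,1)$, $(0,0)$ or $(1,0)$ according as $Y_i=-1,0$ or $1$.

A population is completed by choosing the difference that would have been seen under the opposite assignment, coded into outcomes in the same way. The first choice is $-Y_i$, which gives a population with no effect on any unit. The second choice, $Y_i^+$, is obtained from $Y_i$ by moving $1$ to $0$ with probability $1-q$, moving $0$ to $1$ with probability $q/2$, and otherwise staying put. The third choice, $Y_i^-$, uses the same rule with $-1$ in place of $1$. All moves are conditionally independent.

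Each rule is reversible with respect to the law of $Y_i$ given $q$. So the observed and unobserved differences are exchangeable, and each of the three populations is independent of the signs $V_i$. Honesty then implies that, with probability at least $1-2\alpha$, the interval $\hat C$ covers both numbers $I^{-1}\sum_{i\in\hat s}(Y_i+Y_i^\pm)$. On that event,
\begin{equation}\label{len}
\operatorname{length}(\hat C)\ge H/I,\qquad H=\sum_{i\in\hat s}(Y_i^--Y_i^+).
\end{equation}

\emph{Step 2: the law of $H$ given the data.} Direct calculation gives $E(Y_i^--Y_i^+\mid Y_i,q)=|Y_i|-q$, with conditional variance at most $1/2$. Let $K_c=\sum_{i\in c}|Y_i|$, and let $\mathcal D$ denote the observed data together with the procedure's random seed. Given $\mathcal D$, the $q_c$ are independent, with means $(K_c+\nu)/(m+2\nu)$ and variances at most $1/(4m)$. Therefore
\[
E(H\mid\mathcal D)=\frac{2\nu}{m+2\nu}\sum_{c\subseteq\hat s}\Bigl(K_c-\frac m2\Bigr)=\frac{2\nu}{m+2\nu}(\Xi-n\Reg),\qquad
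\Var(H\mid\mathcal D)\le\frac n2+\frac n4 ,
\]
where $\Xi$ is the sum over couples $\{c,c'\}$ of $\max(K_c,K_{c'})-m/2$.

\emph{Step 3: the size of $\Xi$.} The difference $X=q_c-q_{c'}$ has $EX^2=1/(4\nu+2)\ge r^2/6$. A symmetric Beta law has negative fourth cumulant, so $EX^4\le3(EX^2)^2$. H\"older's inequality gives $E|X|\ge(EX^2)^{3/2}(EX^4)^{-1/2}\ge r/\sqrt{18}$. By Jensen's inequality and the beta-binomial variance formula,
\[
E\Xi=\frac k2E|K_c-K_{c'}|\ge\frac n2E|X|\ge\frac{nr}9,\qquad
\Var\Xi\le2k\,\frac{m(m+2\nu)}{4(2\nu+1)}\le\frac{n^2r^2}k .
\]
Hence $P(\Xi<nr/10)\le C/k\le Cnr^2/k^2$, where we used $mr^2\ge1$.

\emph{Step 4: conclusion.} Suppose $\Xi\ge nr/10$ and $\Reg\le r/20$. Then
\[
E(H\mid\mathcal D)\ge\frac{2\nu}{3m}\cdot\frac{nr}{20}=\frac k{30r}.
\]
By Chebyshev's inequality, $H\ge k/(60r)$ except with conditional probability $Cnr^2/k^2$. Together with \eqref{len}, this shows that the event in (a) has probability at most $2\alpha+CIr^2/k^2$. That event is determined by $\mathcal D$. By the first choice in Step 1, the law of $\mathcal D$ is a mixture over populations with no effect. So the bound holds in at least one such population.

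(b) In each couple, select the cell with the larger sum of $W_i=|Y_i|+\sigma\xi_i$. The loss in $\sum|Y_i|$ is at most the absolute difference of the two noise sums, whose mean is at most $\sigma\sqrt{2m}\le rm$. Hence $E(\Reg)\le r$.

By \eqref{channel}, $\ell_s\le n/(4\sigma^2)=k/r^2$ for every candidate. Put $x=\log(4N/\alpha)\le Ck$. By Bernstein's inequality and a union bound, with probability at least $1-\alpha/2$ all candidates satisfy $|\sum_{i\in s}\zeta_i|\le\sqrt{2kx}/r+x$. Given $\mathbf W$, the set $\hat s$ is fixed, and Hoeffding's inequality gives $|\sum_{i\in\hat s}(\eta_iV_i-\zeta_i)|\le\sqrt{2n\log(4/\alpha)}$ with probability at least $1-\alpha/2$. So the interval with endpoints
\[
\frac{T_{\hat s}}n\pm\frac1n\Bigl\{\sqrt{2n\log(4/\alpha)}+\frac{\sqrt{2kx}}r+x\Bigr\}
\]
is honest. Since $r\le1$, its length satisfies the stated bound.
\end{proof}

\end{document}
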